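\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ntn}[lem]{Notation}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{qst}[lem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\UInd}{UInd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Restricting (semi)projective actions]{Restricting projective and semiprojective actions to closed subgroups}
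\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a projective action of a locally compact group on a $C^*$-algebra restricts to a projective action of every closed subgroup. This removes all the extra hypotheses from a theorem of Phillips, S{\o}rensen, and Thiel. For second countable groups, composition with a continuous homomorphism preserves projectivity exactly when the homomorphism is proper.

Semiprojectivity is known to pass to cocompact subgroups. We show that if the identity component of the group is compact, then it passes to no other closed subgroup. In general, however, cocompactness is not necessary: a semiprojective action of $\R^n \times H$ restricts to a semiprojective action of $H$, and for $n \geq 2$ the restriction is even projective.
\end{abstract}

\maketitle

Phillips \cite{Phi} defined semiprojectivity for actions of groups on $C^*$-algebras, with compact groups in mind. The theory for locally compact groups, together with its projective counterpart, is due to Phillips, S{\o}rensen, and Thiel \cite{PST}. Their two main theorems address the following problem, which is Question~0.2 of \cite{PST}.

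\begin{qst}\label{Q_Main}
Let $\alpha$ be a projective (semiprojective) action of a locally compact group $G$, and let $H$ be a closed subgroup. Must $\alpha|_H$ be projective (semiprojective)?
\end{qst}

For projective actions, Theorem~4.23 of \cite{PST} gives a positive answer in three cases: $H$ is compact, $G/H$ is compact, or $G$ has small invariant neighborhoods. Whether any such condition is needed was left open. For semiprojective actions, Theorem~3.11 of \cite{PST} gives a positive answer when $G/H$ is compact, and Example~3.13 there gives a negative answer for the trivial subgroup of an infinite discrete group. We know of no later improvement of these results.

We settle the projective case. The answer is positive for all $G$ and all $H$ (Theorem~\ref{T_Pj}). For second countable groups this is optimal in a strong sense (Theorem~\ref{T_Proper}): composition with a proper homomorphism preserves projectivity, while composition with any other continuous homomorphism never produces even a semiprojective action on a nonzero algebra. We also show that every second countable locally compact group has nonzero projective actions (Proposition~\ref{P_Free}).

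In the semiprojective case, the natural conjecture is that restriction to $H$ preserves semiprojectivity if and only if $G/H$ is compact. We prove this whenever the identity component of $G$ is compact, in particular for all totally disconnected groups (Theorem~\ref{T_TD}). We then disprove it in general. Restriction from $\R^n \times H$ to $H$ always preserves semiprojectivity (Theorem~\ref{T_Vec}), and if $n \geq 2$ it turns semiprojective actions into projective ones (Theorem~\ref{T_Plane}). Thus $\Z^2$ acts semiprojectively on algebras which are not semiprojective, but $\R^2$ can act semiprojectively only on projective algebras. Among abelian groups, the conjecture holds exactly for those with compact identity component (Corollary~\ref{C_Ab}).

We do not obtain a complete answer to the semiprojective case of Question~\ref{Q_Main} when the identity component is noncompact. The simplest remaining case is discussed after Question~\ref{Q_Flow}.

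The sections are arranged as follows. Section~\ref{S_Pj} treats projective actions. We show, by smoothing with convolutions, that the uniform induction functor of \cite{PST} is always exact.

In Section~\ref{S_Free} we construct a free $G$-algebra and describe maps out of it by families of functions which we call fields. The main tool is a lifting lemma for fields. Its proof adapts the mapping cylinder argument of Shulman (Theorem~9 of \cite{Shu}; see also \cite{CS}).

In Section~\ref{S_Adm} we express semiprojectivity as a rule which turns approximately equivariant fields into homomorphisms. It comes from Blackadar's method of relaxing relations \cite{Bla85}, whose analog for countable groups is in \cite{BD}. The first application is the characterization of proper homomorphisms.

Section~\ref{S_Sj} contains the two results on semiprojectivity of restrictions. For $\R \times H$, the idea is to stretch an approximate lift defined on a bounded time interval until it covers the whole line. Section~\ref{S_Plane} adds a second dimension, which makes it possible to steer an orbit around a closed curve.

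We use the terminology of \cite{PST}, in the nonunital category. Groups are locally compact and carry left Haar measures. From Section~\ref{S_Free} on, they are second countable. A \emph{$G$-algebra} is a $C^*$-algebra with a pointwise norm continuous action of $G$, and a \emph{$G$-morphism} is an equivariant ${}^*$-homomorphism. An action on $A$ is \emph{projective} if every $G$-morphism $A \to C/J$, with $J$ an invariant ideal, lifts to a $G$-morphism $A \to C$. An action on a separable algebra $A$ is \emph{semiprojective} if, whenever $J$ is the closure of an increasing union of invariant ideals $J_n$, every $G$-morphism $A \to C/J$ lifts to a $G$-morphism into some $C/J_n$. In this situation $\|c + J_n\|$ decreases to $\|c + J\|$, uniformly on compact subsets of $C$ by Dini's Theorem. Homotopies of equivariant maps are always equivariant.

Every surjective ${}^*$-homomorphism has a continuous, not necessarily linear, section taking $0$ to $0$ \cite{BG}. For an element $c$ of a $C^*$-algebra, put $\cut(c) = c \cdot \max(1, |c|)^{-1}$. This defines a continuous retraction onto the closed unit ball which commutes with ${}^*$-homomorphisms. In particular, a continuous function into the closed unit ball of a quotient lifts to a continuous function into the closed unit ball.

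\section{Projectivity of restrictions to arbitrary closed subgroups}\label{S_Pj}

In this section we answer Question~\ref{Q_Main} for projective actions. No countability assumptions are made. We fix a closed subgroup $H$ of $G$ and recall Definition~4.16 of \cite{PST}.

\begin{dfn}
For an $H$-algebra $(B, \beta)$, set
\[
F(B) = \{ b \in C_{\mathrm b}(G, B) \colon \beta_h(b(sh)) = b(s) \text{ for } s \in G,\ h \in H \}.
\]
The group $G$ acts on $F(B)$ by $(\lambda_g b)(s) = b(g^{-1}s)$. The $G$-algebra $\UInd_H^G(B)$ consists of those $b \in F(B)$ for which $g \mapsto \lambda_g b$ is norm continuous.
\end{dfn}

The approach of \cite{PST} is to produce a uniformly continuous lift directly. We first find a lift which is merely bounded and continuous, and smooth it afterwards.

\begin{lem}\label{L_Bdd}
If $\kappa \colon B \to D$ is a surjective $H$-morphism, then the induced map $F(B) \to F(D)$ is surjective.
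\end{lem}

\begin{proof}
Let $\omega$ be a Bruhat function for $H$ (Section~8.1 of \cite{RS}). That is, $\omega \colon G \to [0, \infty)$ is continuous, $\int_H \omega(sh) \, dh = 1$ for all $s \in G$, and $\supp(\omega) \cap KH$ is compact for every compact $K \subset G$. Given $d \in F(D)$, choose $c \in C_{\mathrm b}(G, B)$ with $\kappa \circ c = d$, and define
\[
b(s) = \int_H \omega(sh) \, \beta_h(c(sh)) \, dh.
\]
When $s$ ranges over a compact set, the integrands are supported in a common compact subset of $H$. So $b$ is continuous, and clearly $\|b\| \leq \|c\|$. Left invariance of Haar measure gives $b \in F(B)$. Since $d \in F(D)$, we have $\kappa(b(s)) = \int_H \omega(sh) d(s) \, dh = d(s)$.
\end{proof}

The next result answers the question in Remark~4.19 of \cite{PST}.

\begin{prp}\label{P_Exact}
The functor $\UInd_H^G$ is exact for every closed subgroup $H$ of every locally compact group $G$.
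\end{prp}

\begin{proof}
Exactness at the left and middle terms is immediate. Let $\kappa \colon B \to D$ be a surjective $H$-morphism and let $d \in \UInd_H^G(D)$. Lift $d$ to $b \in F(B)$ by Lemma~\ref{L_Bdd}. For $u \in C_{\mathrm c}(G)$, define
\[
(u * b)(s) = \int_G u(g) \, b(g^{-1}s) \, dg.
\]
Then $u * b \in F(B)$, $\|u * b\| \leq \|u\|_1 \|b\|$, and $\lambda_g(u * b) = (\lambda_g u) * b$. Translation is continuous on $L^1(G)$, so $u * b \in \UInd_H^G(B)$. Its image is $u * d$. If $u \geq 0$ has integral $1$, then
\[
\|u * d - d\| \leq \sup_{g \in \supp(u)} \|\lambda_g d - d\|,
\]
which is arbitrarily small when $u$ is supported near the identity. So the ${}^*$-homomorphism $\UInd_H^G(\kappa)$ has dense range, and is therefore surjective.
\end{proof}

\begin{thm}\label{T_Pj}
Let $\alpha$ be a projective action of a locally compact group $G$ on a $C^*$-algebra $A$. Then $\alpha|_H$ is projective for every closed subgroup $H$ of $G$.
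\end{thm}

\begin{proof}
We argue as in Theorem~4.22 of \cite{PST}. Let $\kappa \colon B \to D$ be a surjective $H$-morphism and let $\ph \colon A \to D$ be an $H$-morphism. The formula $\eta(a)(s) = \ph(\alpha_s^{-1}(a))$ defines a $G$-morphism $\eta \colon A \to \UInd_H^G(D)$. By Proposition~\ref{P_Exact}, it lifts to a $G$-morphism $\psi \colon A \to \UInd_H^G(B)$. Evaluation at $1 \in G$ is $H$-equivariant, so $a \mapsto \psi(a)(1)$ is an $H$-morphism lifting $\ph$.
\end{proof}

\begin{cor}\label{C_Proper}
Let $\theta \colon L \to G$ be a proper continuous homomorphism of locally compact groups. If $\alpha$ is a projective action of $G$, then $\alpha \circ \theta$ is projective.
\end{cor}

\begin{proof}
The kernel $N$ of $\theta$ is compact, and $\theta$ identifies $L/N$ with a closed subgroup of $G$. So the action of $L/N$ is projective. An $L$-morphism $A \to C/J$ takes values in $(C/J)^N$, and averaging over $N$ shows that the $L/N$-morphism $C^N \to (C/J)^N$ is surjective. Hence there is a lift to $C^N$.
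\end{proof}

\section{Free algebras and fields}\label{S_Free}

In this section we construct a $G$-algebra which plays the role of the universal free Bernoulli shift of \cite{PST} when $G$ is not discrete. (For other universal constructions of equivariant $C^*$-algebras, see \cite{DJ}.) We fix a decomposition $G = V \times H$, in which either factor may be trivial. Actions of $H$ on auxiliary algebras are written $h \cdot d$.

\begin{ntn}\label{N_P}
Let $\cL = L^1(G \times \N)$, with $G$ acting by left translation $\lambda$. Let $P$ be the universal $C^*$-algebra generated by the range of a linear contraction $x \colon \cL \to P$. It is separable and nonzero, and $\tau_g(x(f)) = x(\lambda_g f)$ defines a continuous action $\tau$ of $G$. Let $P_0$ be the dense ${}^*$-subalgebra generated by $x(C_{\mathrm c}(G \times \N))$.
\end{ntn}

Approximation by elements of $P_0$ gives the following fact.
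\begin{equation}\label{E_Gen}
\begin{minipage}{0.85\textwidth}
For every compact $Q \subset P$ and $\ep > 0$, there are a finite set $F \subset C_{\mathrm c}(G \times \N)$ and $\delta > 0$ such that any two ${}^*$-homomorphisms on $P$ which differ by at most $\delta$ on $x(F)$ differ by at most $\ep$ on $Q$.
\end{minipage}
\end{equation}

\begin{dfn}
A \emph{field} in an $H$-algebra $D$ is a sequence $y = (y_i)_{i \in \N}$ of continuous functions from $V$ to the closed unit ball of $D$. It determines an $H$-morphism $p \mapsto \pr{y}{p}$ from $P$ to $D$ by
\[
\pr{y}{x(f)} = \sum_{i} \int_V \int_H f(t, h, i) \, h \cdot y_i(t) \, dh \, dt.
\]
For $t \in V$, the translate $y^t$ is the field $u \mapsto y(tu)$.

A \emph{tolerance} is a triple $U = (K, m, \delta)$ with $K \subset V$ compact, $m \in \N$, and $\delta > 0$. Fields $y$ and $z$ are \emph{$U$-close} if $\|y_i(t) - z_i(t)\| \leq \delta$ for $t \in K$ and $i \leq m$. Convergence of fields refers to these relations.
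\end{dfn}

Fields form a convex set, and they lift through surjective $H$-morphisms. For $t \in V$ and an $H$-morphism $\psi$ defined on $D$, we have
\[
\pr{y}{\tau_t p} = \pr{y^t}{p} \qquad \text{and} \qquad \psi(\pr{y}{p}) = \pr{\psi y}{p}.
\]

\begin{lem}\label{L_Cont}
Let $Q \subset P$ be compact and let $\ep > 0$.
\begin{enumerate}
\item There is a tolerance $U$ such that $\|\pr{y}{q} - \pr{z}{q}\| \leq \ep$ for all $q \in Q$ and all $U$-close fields $y$ and $z$ in any $H$-algebra.
\item Suppose $V = \R$. There is $\delta \in (0,1)$ such that
\[
\|\pr{y \circ \rho}{\tau_t q} - \pr{y}{\tau_{\rho(t)} q}\| \leq \ep
\]
for all fields $y$, all $t \in \R$ and $q \in Q$, and all piecewise linear homeomorphisms $\rho$ of $\R$ with slopes in $[1 - \delta, 1]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E_Gen}, it suffices to consider $Q = \{x(f)\}$ with $f \in C_{\mathrm c}(G \times \N)$. Then (1) is clear. In (2), we may translate so that $t = \rho(t) = 0$. Changing variables gives $\pr{y \circ \rho}{x(f)} = \pr{y}{x(f_\rho)}$, where
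\[
f_\rho(u, h, i) = f(\rho^{-1}(u), h, i) \, (\rho^{-1})'(u).
\]
Both $|(\rho^{-1})'(u) - 1|$ and $|\rho^{-1}(u)/u - 1|$ are at most $\delta/(1 - \delta)$. So $\|f_\rho - f\|_1 \to 0$ as $\delta \to 0$, uniformly in $\rho$.
\end{proof}

The important feature of the next lemma is that the first estimate involves a maximum rather than a sum. The lemma can therefore be applied many times in succession with arbitrarily small total loss.

\begin{lem}\label{L_Lift}
Let $\kappa \colon C \to D$ be a surjective $H$-morphism, let $y$ be a field in $C$, and let $z$ be a field in $D$. For $\nu \in [0,1]$ set $z_\nu = (1 - \nu) \kappa y + \nu z$. Let $Q \subset P$ be compact and let $\ep > 0$. Then there is a field $w$ in $C$ such that $\kappa w = z$, such that $w_i(t) = y_i(t)$ whenever $\kappa(y_i(t)) = z_i(t)$, and such that for all $q \in Q$ we have:
\begin{enumerate}
\item $\|\pr{w}{q}\| \leq \max \big( \|\pr{y}{q}\|, \ \max_\nu \|\pr{z_\nu}{q}\| \big) + \ep$.
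\item $\|\pr{w}{q} - \pr{y}{q}\| \leq \max_\nu \|\pr{z_\nu}{q} - \pr{z_0}{q}\| + \ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Using a continuous section, choose continuous lifts $d_i$ of the functions $z_i - \kappa y_i$ which vanish wherever these functions do. Replacing $C$ by the invariant subalgebra generated by the values of the $y_i$ and $d_i$, and $D$ by its image, we may assume that $C$ is separable. Let $J = \ker(\kappa)$. By Lemma~1.4 of \cite{Kas}, $J$ has an approximate identity $(e_k)$ of positive contractions which is quasicentral for $C$ and satisfies $\|h \cdot e_k - e_k\| \to 0$ uniformly on compact subsets of $H$. Define fields $w^k$ in $C$ and $W$ in $C([0,1], C)$ by
\[
w^k_i(t) = \cut\big( y_i(t) + (1 - e_k) d_i(t) \big), \qquad
W_i(t)(\nu) = \cut\big( y_i(t) + \nu d_i(t) \big).
\]
Each $w^k$ lifts $z$ and agrees with $y$ where required.

Let $E \subset \ell^\infty(\N, C)$ be generated by $c_0(\N, C)$, the constant sequences, and $(e_k)_k$. Then $E$ is an $H$-algebra and $(w^k)_k$ is a field in $E$. The image $e$ of $(e_k)_k$ in $E/c_0(\N, C)$ is central and invariant, and $(1 - e) J = 0$. So there is an $H$-morphism
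\[
\Theta \colon C([0,1], C) \to E/c_0(\N, C), \qquad \Theta(f \otimes c) = f(1 - e) \, c,
\]
and it vanishes on $C_0((0,1], J)$. This ideal is the kernel of $\xi \mapsto (\xi(0), \kappa \circ \xi)$, whence
\[
\|\Theta(\xi)\| \leq \max\big( \|\xi(0)\|, \ \max_\nu \|\kappa(\xi(\nu))\| \big).
\]
Moreover, $\Theta W$ is the image of $(w^k)_k$. For $\xi = \pr{W}{q}$ we have $\xi(0) = \pr{y}{q}$ and $\kappa(\xi(\nu)) = \pr{z_\nu}{q}$. Applying the inequality to $\xi$ and to $\xi - \pr{y}{q}$, we see that for each $q$ the field $w = w^k$ satisfies (1) and (2), with $\ep/2$ in place of $\ep$, for all large $k$. All the terms are $2$-Lipschitz in $q$. By compactness, one $k$ gives (1) and (2) for all $q \in Q$.
\end{proof}

Let $(A, \alpha)$ be a separable $G$-algebra. Choose a dense sequence $(a_i)$ in its closed unit ball, and define a field $\ba$ in $A$ by $\ba_i(t) = \alpha_t(a_i)$. We write $\bar p = \pr{\ba}{p}$. Thus
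\[
\overline{x(f)} = \sum_i \int_G f(g, i) \, \alpha_g(a_i) \, dg.
\]
The map $p \mapsto \bar p$ is a $G$-morphism $P \to A$. It is surjective, since each $a_i$ is in the closure of its range.

\begin{prp}\label{P_Free}
Let $G$ be a second countable locally compact group. Then $P$ is a projective $G$-algebra, and every separable $G$-algebra is a quotient of $P$.
\end{prp}

\begin{proof}
Only projectivity remains to be proved. Take $V = \{1\}$ and $H = G$, so that fields are sequences of contractions. Let $\kappa \colon C \to D$ be a surjective $G$-morphism, and let $\ph \colon P \to D$ be a $G$-morphism. Choose nonnegative functions $u_k \in C_{\mathrm c}(G)$ of integral $1$ whose supports shrink to the identity. Let $u_{k,i} \in \cL$ be the copy of $u_k$ on $G \times \{i\}$, and set $z^k_i = \ph(x(u_{k,i}))$. Then
\[
\pr{z^k}{x(f)} = \ph(x(f * u_k)) \longrightarrow \ph(x(f))
\]
for $f \in \cL$. Let $(f_j)$ be dense in $\cL$. Passing to a subsequence, we may assume that $\|\pr{z^{k+1}}{x(f_j)} - \pr{z^k}{x(f_j)}\| \leq 2^{-k}$ for $j \leq k$. Since $\pr{z}{x(f)}$ is affine in $z$, Lemma~\ref{L_Lift}(2) inductively provides lifts $y^k$ of $z^k$ with
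\[
\|\pr{y^{k+1}}{x(f_j)} - \pr{y^k}{x(f_j)}\| \leq 2^{-k+1} \qquad \text{for } j \leq k.
\]
The $G$-morphisms $\pr{y^k}{\cdot}$ converge pointwise, and the limit lifts $\ph$.
\end{proof}

\section{Admissible fields and proper homomorphisms}\label{S_Adm}

Throughout this section, $\alpha$ is a semiprojective action of $G = V \times H$ on $A$. We show that every field which is locally close to the orbit of a homomorphism determines a homomorphism, in a natural way. We then prove the converse of Corollary~\ref{C_Proper}.

A field is \emph{exact} if it has the form $\ph \ba$ for an $H$-morphism $\ph$ defined on $A$. In this case $\pr{\ph \ba}{p} = \ph(\bar p)$, and the translates $(\ph \ba)^t = (\ph \alpha_t) \ba$ are again exact.

For $S \subset P$, let $I_S$ be the ideal generated by the elements $\tau_g((|s| - 4)_+)$ with $s \in S$ and $g \in G$.

\begin{lem}\label{L_S}
There is a finite set $S \subset P_0$ such that $\|\bar s\| \leq 1$ for $s \in S$, and such that the induced map $P/I_S \to A$ has a right inverse $\sigma$ which is a $G$-morphism.
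\end{lem}

\begin{proof}
Let $I$ be the kernel of $P \to A$. Choose a sequence $(p_k)$ in $I$ all of whose tails are dense, and choose $s_k \in P_0$ with $\|s_k - k p_k\| \leq 1$. Then $\|\bar s_k\| \leq 1$, so the ideals $I_{\{s_1, \ldots, s_n\}}$ are contained in $I$. Modulo the closure of their union, $p_k$ has norm at most $5/k$. So this closure is $I$. Now apply semiprojectivity to the isomorphism $A \to P/I$.
\end{proof}

We fix $S$ and $\sigma$ as in Lemma~\ref{L_S}.

\begin{dfn}
A field $y$ in $D$ is \emph{admissible at $t \in V$} if $\|\pr{y}{\tau_t s}\| \leq 4$ for all $s \in S$, and \emph{admissible} if this holds at every $t$. If $y$ is admissible, then the $H$-morphism $\pr{y}{\cdot}$ vanishes on $I_S$. Composing the induced map with $\sigma$ gives an $H$-morphism
\[
\Phi(y) \colon A \to D.
\]
\end{dfn}

\begin{lem}\label{L_Phi}
The construction $\Phi$ has the following properties.
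\begin{enumerate}
\item Exact fields are admissible, and $\Phi(\ph \ba) = \ph$.
\item If $y$ is admissible, $t \in V$, and $\psi$ is an $H$-morphism, then $y^t$ and $\psi y$ are admissible, with $\Phi(y^t) = \Phi(y) \alpha_t$ and $\Phi(\psi y) = \psi \Phi(y)$.
\item For $b \in A$ and $\ep > 0$, there is a tolerance $U$ such that any two $U$-close admissible fields satisfy $\|\Phi(y)(b) - \Phi(z)(b)\| \leq \ep$.
\item There is a tolerance $U_0$ such that a field $y$ is admissible whenever each of its translates is $U_0$-close to some exact field.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) hold because $\sigma$ is an equivariant right inverse. For (3), apply Lemma~\ref{L_Cont}(1) to a preimage of $\sigma(b)$ in $P$. For (4), apply it with $Q = S$ and $\ep = 1$.
\end{proof}

For $\vartheta \in \R$, let $e(\vartheta) \in M_2$ be the projection onto the span of $(\cos \vartheta, \sin \vartheta)$. The next result strengthens Theorem~6.4 of \cite{PST}, which says that $A^G = 0$ for noncompact $G$. The slow rotation in the proof is taken from there.

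\begin{prp}\label{P_Mix}
If $G$ is not compact, then for all $b, c \in A$ we have
\[
\liminf_{t \to \infty} \|\alpha_t(c) - b\| \geq \max(\|b\|, \|c\|).
\]
\end{prp}

\begin{proof}
Take $V = G$ and $H = \{1\}$. By \cite{Str}, the topology of $G$ is given by a proper left invariant metric $d$. Define $\iota_\vartheta \colon A \to M_2 \otimes A$ by $\iota_\vartheta(a) = e(\vartheta) \otimes a$, and put
\[
\vartheta_k(t) = \min\big( \pi/2, \ d(t, 1)/k \big), \qquad y_k(t) = \iota_{\vartheta_k(t)}(\ba(t)).
\]
At any $u \in G$, the translate $y_k^t$ differs from the exact field $(\iota_{\vartheta_k(t)} \alpha_t) \ba$ by at most $d(u, 1)/k$. By Lemma~\ref{L_Phi}, for large $k$ the map $\psi_k = \Phi(y_k)$ is defined, and $\psi_k \to \iota_0$ pointwise.

Fix such a $k$. On any given compact set, $y_k^t$ equals $(\iota_{\pi/2} \alpha_t) \ba$ for all $t$ near infinity. So $\|\psi_k(\alpha_t(c)) - \iota_{\pi/2}(\alpha_t(c))\| \to 0$ as $t \to \infty$, by parts (1)--(3) of Lemma~\ref{L_Phi}. Since $\psi_k$ is contractive and $\iota_0$ and $\iota_{\pi/2}$ are isometric with orthogonal ranges,
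\[
\liminf_{t \to \infty} \|\alpha_t(c) - b\| \geq \max(\|b\|, \|c\|) - \|\psi_k(b) - \iota_0(b)\|.
\]
Now let $k \to \infty$.
\end{proof}

\begin{thm}\label{T_Proper}
Let $\theta \colon L \to G$ be a continuous homomorphism of second countable locally compact groups. The following are equivalent:
\begin{enumerate}
\item $\theta$ is proper.
\item $\beta \circ \theta$ is projective for every projective action $\beta$ of $G$.
\item $\beta \circ \theta$ is semiprojective for some action $\beta$ of $G$ on a nonzero separable $C^*$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{C_Proper} shows that (1) implies (2), and Proposition~\ref{P_Free} shows that (2) implies (3). If $\theta$ is not proper, there are $l_n \to \infty$ in $L$ and $g \in G$ with $\theta(l_n) \to g$. Then $\|\beta_{\theta(l_n)}(c) - \beta_g(c)\| \to 0$ for every action $\beta$ and every $c$. If $\beta \circ \theta$ is semiprojective, Proposition~\ref{P_Mix} forces $c = 0$. So (3) implies (1).
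\end{proof}

\section{Semiprojectivity of restrictions to noncocompact subgroups}\label{S_Sj}

In this section we ask whether cocompactness is necessary in Theorem~3.11 of \cite{PST}. The answer depends on the identity component of $G$. We begin with the case in which it is necessary, using a variant of Example~3.13 of \cite{PST}.

\begin{thm}\label{T_TD}
Let $G$ be a second countable locally compact group with compact identity component, and let $H$ be a closed subgroup. Then every semiprojective action of $G$ restricts to a semiprojective action of $H$ if and only if $G/H$ is compact.
\end{thm}

\begin{proof}
Sufficiency is Theorem~3.11 of \cite{PST}. For necessity, van Dantzig's Theorem, applied to the quotient by the identity component, gives a compact open subgroup $K$ of $G$. Let $A$ be the universal $C^*$-algebra generated by projections $p_\omega$ for $\omega \in G/K$, with $G$ permuting the generators. This action is continuous because $K$ is open. The $G$-morphisms from $A$ to any $G$-algebra correspond to its $K$-invariant projections.

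A $K$-invariant projection in $C/J$ lifts, by averaging, to a $K$-invariant selfadjoint element $c \in C$. If $J$ is the closure of an increasing union of invariant ideals $J_n$, then $\|c^2 - c + J_n\| < 1/4$ for large $n$. Functional calculus then gives a lift to a $K$-invariant projection in $C/J_n$. So the action is semiprojective.

If $G/H$ is not compact, then $H$ has infinitely many orbits $O_1, O_2, \ldots$ in $G/K$. Let
\[
X_n = \{0,1\}^n \times [0,1] \times [0,1] \times \cdots, \qquad X = \bigcap_n X_n = \{0,1\}^{\N},
\]
with the trivial action of $H$. Define an $H$-morphism $A \to C(X)$ by sending $p_\omega$ to the $j$-th coordinate function when $\omega \in O_j$. A lift to $C(X_n)$ would extend the $(n+1)$-st coordinate function to a continuous map $X_n \to \{0,1\}$. This is impossible, since $X_n$ contains a segment joining two points of $X$ on which that coordinate differs. So the restriction to $H$ is not semiprojective.
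\end{proof}

We now turn to $V = \R$. The following proposition says that only a bounded piece of an orbit has to be lifted, and only approximately.

\begin{prp}\label{P_Ext}
Let $\alpha$ be a semiprojective action of $\R \times H$ on $A$. There is a compact set $Q_0 \subset P$ with the following property. Let $\kappa \colon C \to D$ be a surjective $H$-morphism and let $\ph \colon A \to D$ be an $H$-morphism. Suppose that $\ph \ba$ lifts to a field $y$ in $C$ such that
\begin{equation}\label{E_Q0}
\|\pr{y}{q}\| \leq \|\bar q\| + 1 \qquad \text{for all } q \in Q_0.
\end{equation}
Then $\ph$ lifts to an $H$-morphism $A \to C$.
\end{prp}

\begin{proof}
It suffices to find an admissible lift $w$ of $\ph \ba$, since then $\kappa \Phi(w) = \Phi(\ph \ba) = \ph$. We will alternate two operations. One improves a field but shortens the interval on which it is controlled. The other lengthens the interval, by a larger amount, at a small cost in quality.

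Step 1: improving a field. Choose contractions $b_i \in P$ with image $\sigma(a_i)$ in $P/I_S$, and define a $G$-morphism $r \colon P \to P$ by
\[
r(x(f)) = \sum_i \int_G f(g, i) \, \tau_g(b_i) \, dg.
\]
Checking on generators, we get $r(p) + I_S = \sigma(\bar p)$ for all $p \in P$. In particular, $\overline{r(p)} = \bar p$. For a field $y$, define a field $y^\sharp$ by $y^\sharp_i(t) = \pr{y}{\tau_t b_i}$. Then $\pr{y^\sharp}{p} = \pr{y}{r(p)}$. If $y$ lifts $\ph \ba$, then so does $y^\sharp$.

Let $\mathcal X$ be the set of $1$-Lipschitz functions $\R \to [0,1]$. For $\chi \in \mathcal X$ put $y_\chi = (1 - \chi) y + \chi y^\sharp$.

Step 2: measuring quality. Choose $F$ and $\delta_0$ as in \eqref{E_Gen} for the set $S$ and $\ep = 1$. Let
\[
Q = S \cup \big\{ 2 \delta_0^{-1} \big( r(x(\chi f)) - x(\chi f) \big) \colon f \in F,\ \chi \in \mathcal X \big\}.
\]
This set is compact by the Arzel\`a--Ascoli Theorem, and the elements of the second kind have image $0$ in $A$. Define the \emph{excess} of a field $y$ at $t$ by
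\[
\ex(y, t) = \max_{q \in Q} \big( \|\pr{y}{\tau_t q}\| - \|\bar q\| \big).
\]
Exact fields have excess at most $0$. We claim:
\begin{enumerate}
\item[(a)] If $\ex(y, t) \leq 2$, then $y$ and $y_\chi$ are admissible at $t$, for every $\chi \in \mathcal X$.
\end{enumerate}
After translating, we may take $t = 0$. For $s \in S$ we have $\|\pr{y}{s}\| \leq 3$. For $f \in F$, the element
\[
\pr{y_\chi}{x(f)} - \pr{y}{x(f)} = \pr{y}{r(x(\chi f)) - x(\chi f)}
\]
has norm at most $\delta_0$. So $\|\pr{y_\chi}{s}\| \leq 4$, proving (a).

Step 3: the constants. We claim that for all large $R$:
\begin{enumerate}
\item[(b)] Admissibility at $t$ depends only on the restriction of the field to $[t - R, t + R]$.
\item[(c)] If $y$ is admissible at every point of $[t - R, t + R]$, and $w = y^\sharp$ on this interval, then $\ex(w, t) \leq 1$.
\end{enumerate}
Statement (b) holds because $S \subset P_0$. For (c), again take $t = 0$. Let $I^R$ be the ideal generated by the elements $\tau_{(u,h)}((|s| - 4)_+)$ with $|u| \leq R$, $h \in H$, and $s \in S$. These ideals increase with $R$, and their union is dense in $I_S$. Since $\|r(q) + I_S\| \leq \|\bar q\|$, for large $R$ we have $\|r(q) + I^R\| \leq \|\bar q\| + 1/2$ for all $q \in Q$. The map $\pr{y}{\cdot}$ vanishes on $I^R$, so $\ex(y^\sharp, 0) \leq 1/2$. Now (c) follows for large $R$ from Lemma~\ref{L_Cont}(1).

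Fix such an $R > 0$. Choose $\delta$ as in Lemma~\ref{L_Cont}(2) for $Q$ and $\ep = 1/3$. Choose $L > R$ so large that
\[
L' := R + \frac{L - R}{1 - \delta} \geq L + 3R + 1.
\]
Set $Q_0 = \bigcup_{|t| \leq L} \tau_t(Q)$.

For $T \geq 0$, say that a lift $y$ of $\ph \ba$ is \emph{$T$-good} if it is admissible on $[-T, T]$ and $\ex(y, t) \leq 1$ for $T \leq |t| \leq T + L$. A lift satisfying \eqref{E_Q0} is $0$-good. In the next two steps we replace a $T$-good lift $y$ by a $(T + 2R + 1)$-good lift which agrees with $y$ on $[-T - R, T + R]$.

Step 4: stretching. For $\nu \in [0,1]$, let $\rho_\nu$ be the homeomorphism of $\R$ which is the identity on $[-T - R, T + R]$ and has slope $1 - \nu \delta$ elsewhere. Set
\[
\Omega = \{ t \colon T \leq |t| \leq T + L' \}, \qquad z^\nu = (\ph \ba) \circ \rho_\nu.
\]
Then $\rho_1(\Omega) = \{ t \colon T \leq |t| \leq T + L \}$. By the choice of $\delta$, on $\Omega$ the field $y \circ \rho_1$ has excess at most $4/3$, and every $z^\nu$ has excess at most $1/3$.

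The fields $z^\nu$ depend continuously on $\nu$. Apply Lemma~\ref{L_Cont}(1) to the compact set $Q' = \bigcup_{t \in \Omega} \tau_t(Q)$. We obtain $N$ such that, for $j = 1, \ldots, N$, every convex combination of $z^{j/N}$ and $z^{(j-1)/N}$ has excess at most $1$ on $\Omega$.

The field $y \circ \rho_1$ lifts $z^1$. Starting from it, apply Lemma~\ref{L_Lift}(1) $N$ times, with the set $Q'$ and $\ep = 1/(2N)$, to lift $z^{(N-1)/N}, \ldots, z^{1/N}, z^0$ in turn. The result is a lift $y'$ of $z^0 = \ph \ba$ whose excess on $\Omega$ is at most $4/3 + 1/2 < 2$. All the $z^\nu$ agree on $[-T - R, T + R]$, so $y' = y$ there. By (a) and (b), $y'$ is admissible on $[-T - L', T + L']$.

Step 5: restoring the quality. Let $\chi(t) = \min(1, (|t| - T - R)_+)$ and $y'' = y'_\chi$. This field lifts $\ph \ba$ and agrees with $y$ on $[-T - R, T + R]$. It is admissible on $[-T, T]$ by (b), and on $\Omega$ by (a). It agrees with $(y')^\sharp$ where $|t| \geq T + R + 1$. So (c) gives
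\[
\ex(y'', t) \leq 1 \qquad \text{for } T + 2R + 1 \leq |t| \leq T + L' - R.
\]
Since $L' - R \geq 2R + 1 + L$, the lift $y''$ is $(T + 2R + 1)$-good.

Iterating, we get a sequence of lifts which is eventually constant on every bounded interval. Its limit is a lift of $\ph \ba$, and it is admissible by (b).
\end{proof}

\begin{thm}\label{T_Vec}
Let $H$ be a second countable locally compact group, let $n \in \N$, and let $\alpha$ be a semiprojective action of $\R^n \times H$. Then $\alpha|_H$ is semiprojective.
\end{thm}

\begin{proof}
By induction, we may assume $n = 1$. Let $J$ be the closure of an increasing union of invariant ideals $J_k$ in an $H$-algebra $C$, and let $\ph \colon A \to C/J$ be an $H$-morphism. Lift $\ph \ba$ to a field $y$ in $C$. The norms $\|\pr{y}{q} + J_k\|$ decrease to $\|\ph(\bar q)\| \leq \|\bar q\|$, uniformly on $Q_0$. So for large $k$ the image of $y$ in $C/J_k$ satisfies \eqref{E_Q0}. Apply Proposition~\ref{P_Ext} to $C/J_k \to C/J$.
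\end{proof}

A contractible semiprojective $C^*$-algebra is projective, by a theorem of Thiel \cite{Thi}; see also \cite{Bla12}. We need the following equivariant variant.

\begin{cor}\label{C_Contr}
Let $\alpha$ be a semiprojective action of $\R \times H$ on $A$. Suppose that $\id_A$ is a pointwise limit of $H$-morphisms $A \to A$ which are homotopic to zero. Then $\alpha|_H$ is projective.
\end{cor}

\begin{proof}
Let $\kappa \colon C \to D$ and $\ph$ be as in Proposition~\ref{P_Ext}. Choose $U$ as in Lemma~\ref{L_Cont}(1) for $Q_0$ and $\ep = 1/2$. The hypothesis gives $H$-morphisms $0 = \ph_0, \ph_1, \ldots, \ph_N = \ph$ from $A$ to $D$ such that $\ph_{j-1} \ba$ and $\ph_j \ba$ are $U$-close for every $j$. Any convex combination $z$ of two consecutive such fields satisfies $\|\pr{z}{q}\| \leq \|\bar q\| + 1/2$ for $q \in Q_0$. Start with the zero field in $C$ and apply Lemma~\ref{L_Lift}(1) $N$ times, with $\ep = 1/(2N)$. We get a lift of $\ph \ba$ satisfying \eqref{E_Q0}.
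\end{proof}

\section{Semiprojective actions with projective restrictions}\label{S_Plane}

In this section we prove that restriction from $\R^2 \times H$ to $H$ turns semiprojective actions into projective ones. We first show that a homomorphism which is periodic under a semiprojective flow is homotopic to zero. We then use the second dimension to approximate the identity by periodic homomorphisms. We end with consequences and an open problem.

The first two lemmas deform homomorphisms by applying $\Phi$ repeatedly.

\begin{lem}\label{L_Lin}
Let $\alpha$ be a semiprojective action of $\R^n \times H$ on $A$, let $(g_\theta)_{\theta \in \R}$ be a one parameter subgroup of $\mathrm{GL}_n(\R)$, and let $M > 0$. Then there is a homotopy $(\omega_\theta)_{\theta \in [0, M]}$ of $H$-morphisms $A \to A$ such that $\omega_0 = \id_A$ and
\[
\omega_\theta \alpha_t = \alpha_{g_\theta t} \, \omega_\theta \qquad \text{for } t \in \R^n \text{ and } \theta \in [0, M].
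\]
\end{lem}

\begin{proof}
Take $V = \R^n$. For $g \in \mathrm{GL}_n(\R)$ we have $(\ba \circ g)^t = \alpha_{gt}(\ba \circ g)$. If $g$ is near $1$, this field is $U_0$-close to the exact field $\alpha_{gt} \ba$. By Lemma~\ref{L_Phi}, the map $\ph_g = \Phi(\ba \circ g)$ is then defined and depends continuously on $g$, with $\ph_1 = \id_A$ and $\ph_g \alpha_t = \alpha_{gt} \ph_g$. For a sufficiently large fixed $N$, take $\omega_\theta$ to be the $N$-th iterate of $\ph_{g_{\theta/N}}$.
\end{proof}

\begin{lem}\label{L_Twist}
Let $\alpha$ be a semiprojective action of $\R \times H$ on $A$. Let $B$ be an $H$-algebra, let $k$ be an $H$-invariant selfadjoint multiplier of $B$, and set $\gamma_u = \Ad(e^{iuk})$. Let $T > 0$ and $\vartheta, \vartheta' \in \R$. Let $\psi \colon A \to B$ be an $H$-morphism with $\psi \alpha_T = \gamma_\vartheta \psi$. Then $\psi$ is homotopic to an $H$-morphism $\psi'$ such that:
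\begin{enumerate}
\item $\psi' \alpha_T = \gamma_{\vartheta'} \psi'$.
\item $\eta \psi' = \eta \psi$ for every $H$-morphism $\eta$ on $B$ satisfying $\eta \gamma_u = \eta$ for all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\nu \in \R$ define a field by $y_\nu(t) = \gamma_{\nu t} \psi(\ba(t))$. At $u \in \R$, its translate $y_\nu^t$ differs from the exact field $(\gamma_{\nu t} \psi \alpha_t) \ba$ by at most $2 |\nu u| \, \|k\|$. So there is $\nu_0 > 0$, independent of $\psi$ and $\vartheta$, such that $y_\nu$ is admissible for $|\nu| \leq \nu_0$. The maps $\Phi(y_\nu)$ depend continuously on $\nu$, and $\Phi(y_0) = \psi$. We have $y_\nu^T = \gamma_{\vartheta + \nu T} \, y_\nu$, and $\eta y_\nu = \eta \psi \ba$ for $\eta$ as in (2). By Lemma~\ref{L_Phi}, this proves the result when $|\vartheta' - \vartheta| \leq \nu_0 T$. Finitely many repetitions give the general case.
\end{proof}

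\begin{prp}\label{P_Per}
Let $\alpha$ be a semiprojective action of $\R \times H$ on $A$. Let $\psi \colon A \to D$ be an $H$-morphism such that $\psi \alpha_T = \psi$ for some $T > 0$. Then $\psi$ is homotopic to zero.
\end{prp}

\begin{proof}
Write $U_0 = (K, m, \delta)$ for the tolerance in Lemma~\ref{L_Phi}(4). Apply Lemma~\ref{L_Lin} with $g_\theta = e^\theta$. The map $\psi \omega_\theta$ is homotopic to $\psi$ and is invariant under $\alpha_{e^{-\theta} T}$. We may therefore assume that $T$ is so small that $\|\alpha_T(a_i) - a_i\| \leq \delta$ for $i \leq m$.

Let
\[
B = \{ \xi \in C([0,1], M_2 \otimes D) \colon \xi(0) \in e_{1,1} \otimes D \text{ and } \xi(1) \in e_{2,2} \otimes D \},
\]
with $H$ acting through $D$. Let $\gamma_u$ be conjugation by $e^{iu e_{2,2}}$. Define $\ev \colon B \to D$ by $\xi(0) = e_{1,1} \otimes \ev(\xi)$, so that $\ev \circ \gamma_u = \ev$. Define $\psi_0 \colon A \to B$ by
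\[
\psi_0(a)(\nu) = e(\pi \nu/2) \otimes \psi(a).
\]
Then $\psi_0 \alpha_T = \psi_0$ and $\ev \circ \psi_0 = \psi$. Lemma~\ref{L_Twist} provides an $H$-morphism $\psi_1 \colon A \to B$ with $\psi_1 \alpha_T = \gamma_\pi \psi_1$ and $\ev \circ \psi_1 = \psi$.

The field $y = \frac12 (\psi_1 \ba + \gamma_\pi \psi_1 \ba)$ takes values in the subalgebra $B_0 \subset B$ of diagonal matrix functions. For $i \leq m$ and all $t \in \R$,
\[
\|y_i(t) - \psi_1(\ba_i(t))\| = \tfrac12 \big\| \psi_1 \alpha_t \big( \alpha_T(a_i) - a_i \big) \big\| \leq \delta.
\]
So $y$ is admissible, and we obtain an $H$-morphism $\Phi(y) \colon A \to B_0$. Since $\ev \circ y = \psi \ba$, we have $\ev \circ \Phi(y) = \psi$. The upper left entry of $\Phi(y)$ is thus a path of $H$-morphisms $A \to D$ which equals $\psi$ at $\nu = 0$. By the definition of $B$, it vanishes at $\nu = 1$.
\end{proof}

\begin{thm}\label{T_Plane}
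Let $H$ be a second countable locally compact group, let $n \geq 2$, and let $\alpha$ be a semiprojective action of $\R^n \times H$ on $A$. Then $\alpha|_H$ is projective. In particular, $A$ is a projective $C^*$-algebra.
\end{thm}

\begin{proof}
By Theorem~\ref{T_Vec}, we may assume $n = 2$. Identify $\R^2$ with $\C$. Lemma~\ref{L_Lin} gives a homotopy $(\omega_\theta)_{\theta \in [0, 2\pi]}$ of $H$-morphisms with $\omega_0 = \id_A$ and $\omega_\theta \alpha_z = \alpha_{e^{i\theta} z} \omega_\theta$ for $z \in \C$.

We do not know that $\omega_{2\pi} = \id_A$, so we travel along a closed curve of turning number zero, namely a figure eight. For $T > 0$ and $t \in \R$, put
\[
\theta_T(t) = 4\pi \dist(t/T, \Z), \qquad
\zeta_T(t) = \int_0^t e^{i \theta_T(u)} \, du, \qquad
\psi_{T,t} = \alpha_{\zeta_T(t)} \, \omega_{\theta_T(t)}.
\]
Over one period, $\theta_T$ increases linearly from $0$ to $2\pi$ and then decreases linearly to $0$. Hence $\zeta_T(T) = 0$. So $t \mapsto \psi_{T,t}$ is a $T$-periodic path of $H$-morphisms, with $\psi_{T,0} = \id_A$.

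By Theorem~\ref{T_Vec}, the restriction of $\alpha$ to $\R \times H$, with $\R \subset \C$ the real axis, is semiprojective. From now on, fields and $\Phi$ refer to this restriction, with $V = \R$. Define a field $y_T$ in $A$ by $(y_T)_j(t) = \psi_{T,t}(a_j)$. For $t, u \in \R$, we have
\begin{align*}
(y_T^t)_j(u) &= \alpha_{\zeta_T(t+u)} \, \omega_{\theta_T(t+u)}(a_j), \\
(\psi_{T,t} \ba)_j(u) &= \alpha_{\zeta_T(t) + u e^{i\theta_T(t)}} \, \omega_{\theta_T(t)}(a_j).
\end{align*}
Moreover,
\[
|\theta_T(t+u) - \theta_T(t)| \leq \frac{4\pi |u|}{T}, \qquad
\big| \zeta_T(t+u) - \zeta_T(t) - u e^{i\theta_T(t)} \big| \leq \frac{2\pi u^2}{T}.
\]
For each $j$, the map $\theta \mapsto \omega_\theta(a_j)$ is uniformly continuous and has compact range. It follows that for every tolerance $U$ and all large $T$, the field $y_T^t$ is $U$-close to the exact field $\psi_{T,t} \ba$ for every $t$.

By Lemma~\ref{L_Phi}, $y_T$ is admissible for large $T$. Taking $t = 0$, we also see that $\Phi(y_T) \to \id_A$ pointwise. Periodicity of $y_T$ gives $\Phi(y_T) \alpha_T = \Phi(y_T)$, so $\Phi(y_T)$ is homotopic to zero by Proposition~\ref{P_Per}. Corollary~\ref{C_Contr} now shows that $\alpha|_H$ is projective. The last statement follows from Theorem~\ref{T_Pj}.
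\end{proof}

\begin{cor}\label{C_Ab}
Let $G$ be a second countable locally compact abelian group.
\begin{enumerate}
\item Let $\alpha$ be a semiprojective action of $G$, and let $H$ be a closed subgroup. Write $G/H \cong \R^k \times M$, where $M$ has a compact open subgroup. If $M$ is compact, then $\alpha|_H$ is semiprojective. If $k \geq 2$, then $\alpha|_H$ is projective.
\item There is a noncocompact closed subgroup of $G$ to which every semiprojective action restricts semiprojectively if and only if the identity component of $G$ is not compact.
\end{enumerate}
\end{cor}

\begin{proof}
The decomposition in (1) exists by Theorem~24.30 of \cite{HR}. Let $H'$ be the preimage of $M$ in $G$. A quotient map from a locally compact abelian group onto $\R^k$ splits \cite{Mos}, so $G \cong \R^k \times H'$. If $M$ is compact, apply Theorem~\ref{T_Vec} and then Theorem~3.11 of \cite{PST}. If $k \geq 2$, apply Theorem~\ref{T_Plane} and then Theorem~\ref{T_Pj}.

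If the identity component of $G$ is not compact, then the same structure theorem gives $G \cong \R \times H$ for some $H$. So (2) follows from Theorems~\ref{T_Vec} and~\ref{T_TD}.
\end{proof}

A single copy of $\R$ already excludes examples of the kind used in Theorem~\ref{T_TD}.

\begin{cor}
If $\R \times H$ acts semiprojectively on $A$, then $A$ has no nonzero projections.
\end{cor}

\begin{proof}
Choose a covariant representation $(\rho, v)$ with $\rho$ faithful. Let $v_1$ be the unitary corresponding to $1 \in \R$. Borel functional calculus gives a bounded selfadjoint operator $k$ with $e^{ik} = v_1$ which commutes with $v_h$ for all $h \in H$. Conjugation by these unitaries makes $B = C^*(\rho(A), k)$ an $H$-algebra, and $\rho \alpha_1 = \Ad(e^{ik}) \rho$. By Lemma~\ref{L_Twist} with $\vartheta' = 0$, the map $\rho \colon A \to B$ is homotopic to an $H$-morphism invariant under $\alpha_1$. By Proposition~\ref{P_Per}, it is homotopic to zero. So $\rho$ annihilates every projection.
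\end{proof}

We have not been able to decide the following question.

\begin{qst}\label{Q_Flow}
Is every semiprojective action of $\R$ projective? Does the same hold for every second countable locally compact group with noncompact identity component?
\end{qst}

By Theorem~\ref{T_Pj}, a positive answer to the second part would complete the answer to Question~\ref{Q_Main}. The first part cannot be avoided, because it is equivalent to the semiprojective case of Question~\ref{Q_Main} for the subgroup $\R$ of $\R \times \Z$, at least in the direction that a counterexample to it gives a counterexample there.

Indeed, let $A$ be a semiprojective $\R$-algebra. The shift makes the free product $B$ of copies of $A$ indexed by $\Z$ a semiprojective $(\R \times \Z)$-algebra, since its equivariant maps correspond to $\R$-morphisms from $A$. Suppose that $B$ is semiprojective as an $\R$-algebra, and let $E \to A$ be a surjective $\R$-morphism. Then $B$ is the limit of the free products $B_n$ which have $A$ in the positions $|j| \leq n$ and $E$ elsewhere, so $\id_B$ lifts to some $B_n$. Restricting the lift to the factor in position $n + 1$, and projecting onto that factor of $B_n$, gives an equivariant right inverse of $E \to A$. Hence $A$ is a projective $\R$-algebra.

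\begin{thebibliography}{PST15}

\bibitem[BG52]{BG}
R.~G. Bartle and L.~M. Graves, \emph{Mappings between function spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 400--413.

\bibitem[Bla85]{Bla85}
B.~Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem[Bla12]{Bla12}
B.~Blackadar, \emph{The homotopy lifting theorem for semiprojective $C^*$-algebras}, arXiv:1207.1909.

\bibitem[BD24]{BD}
U.~Bunke and B.~D\"unzinger, \emph{$E$-theory is compactly assembled}, arXiv:2402.18228.

\bibitem[CS23]{CS}
J.~R. Carri\'on and C.~Schafhauser, \emph{An asymptotic homotopy lifting property}, arXiv:2311.06677.

\bibitem[DJ25]{DJ}
A.~Datta and M.~Joachim, \emph{Equivariant $KK$-theory and model categories}, arXiv:2506.16238.

\bibitem[HR79]{HR}
E.~Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis, Vol.~1}, 2nd ed., Springer-Verlag, 1979.

\bibitem[Kas88]{Kas}
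G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[Mos67]{Mos}
M.~Moskowitz, \emph{Homological algebra in locally compact abelian groups}, Trans. Amer. Math. Soc. \textbf{127} (1967), 361--404.

\bibitem[Phi11]{Phi}
N.~C. Phillips, \emph{Equivariant semiprojectivity}, arXiv:1112.4584.

\bibitem[PST15]{PST}
N.~C. Phillips, A.~P.~W. S{\o}rensen, and H.~Thiel, \emph{Semiprojectivity with and without a group action}, J. Funct. Anal. \textbf{268} (2015), 929--973. Numbering refers to arXiv:1403.3440.

\bibitem[RS00]{RS}
H.~Reiter and J.~D. Stegeman, \emph{Classical Harmonic Analysis and Locally Compact Groups}, 2nd ed., Oxford University Press, 2000.

\bibitem[Shu25]{Shu}
T.~Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem[Str74]{Str}
R.~A. Struble, \emph{Metrics in locally compact groups}, Compos. Math. \textbf{28} (1974), 217--222.

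\bibitem[Thi11]{Thi}
H.~Thiel, \emph{Inductive limits of projective $C^*$-algebras}, arXiv:1105.1979.

\end{thebibliography}

\end{document}
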